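\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ez}{\mathbb E_\zeta}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pairs}{\mathcal P}
\newcommand{\Err}{\mathcal E}
\newcommand{\bPhi}{\overline\Phi}

\title{Mixed-moment and non-uniform Berry--Esseen bounds\\ for dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

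\begin{abstract}
Let $W=\sum_iX_i$ be a standardized sum of centered variables with a
dependency graph, and let $A_i$ be the closed neighborhood of $i$. We prove
that the Kolmogorov distance from $W$ to the standard normal law is at most
\[
 C\sum_i\sum_{j\in A_i}\sum_{k\in A_i\cup A_j}
 \big(\E|X_iX_jX_k|+\E|X_iX_j|\,\E|X_k|\big).
\]
This is the Wasserstein bound of Barbour, Karoński and Ruciński for local
dependence. A truncated form holds with second moments only, and
independence is needed only for single vertices and adjacent pairs. Up to
the constant, it contains the maximum-degree bound of Janisch (2026). We
also prove the non-uniform version of that bound, with local degrees and
the decay of Bikelis's inequality, and we show that the mixed-moment bound
has no such version. The proof uses Stein's method with a variance and a
smoothing width that depend on the sample.
\end{abstract}

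\section{Introduction}
Janisch~\cite[Theorem~1]{J} recently found the correct dependence of the
Berry--Esseen bound on the maximum degree $D$ of a dependency graph. For a
sum $W=\sum_iX_i$ of centered variables with variance one, and with
$q=D+1$, he proved that the Kolmogorov distance to a standard normal
variable $Z$ satisfies
\begin{equation}\label{eq:janisch}
 \dK(W,Z)\le 250{,}000\,q\sum_i\E\big[X_i^2\min\{1,q|X_i|\}\big].
\end{equation}
This settled conjectures of Raič~\cite{Raic} and of Janisch and
Lehéricy~\cite{JL}. The earlier bound of Chen and
Shao~\cite[Theorem~2.7]{ChenShao} has a higher power of $D$, and that of
Cai, Shao and Zhang~\cite{CSZ} needs fourth moments.

Triangles in the random graph $G(n,p)$ show what~\eqref{eq:janisch} leaves
out. Let $p\le n^{-1/2}$ and $np\to\infty$. Each potential triangle shares
an edge with about $3n$ others, and the right side of~\eqref{eq:janisch} is
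of order $n$. Yet the distance is $O((np)^{-3/2})$, because adjacent
triangles are rarely present together. Degrees and individual moments do
not record this.

In Wasserstein distance, the bound of Barbour, Karoński and
Ruciński~\cite{BKR} has dealt with such examples since 1989. It sums mixed
third moments over connected triples. Transferring it to Kolmogorov distance
has required further assumptions or further terms. Raič~\cite[Theorem~5.1]{Raic}
assumed bounded components. The general bound of Eichelsbacher and
Rednoß~\cite{ER} involves variances of third-order sums.
Fang~\cite[Remark~2.1]{Fang} asked for a Kolmogorov bound under his form of
local dependence, and the answer in~\cite[Theorem~2.1]{CSZ} uses fourth
moments and maximal neighborhood sizes. For subgraph counts, the Wasserstein
rate was recovered by Röllin~\cite{Rollin} for triangles and by Privault and
Serafin~\cite{PS} in general; see also~\cite{ER}.

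We prove that the mixed-moment bound itself holds in Kolmogorov distance,
for every dependency graph (Theorem~\ref{thm:main} and
Corollary~\ref{cor:bkr}). The same argument gives
\[
 |\PP(W\le z)-\Phi(z)|\le\frac{C}{(1+|z|)^2}\sum_i q_i\,
 \E\!\left[X_i^2\min\!\left\{1,\frac{q_i|X_i|}{1+|z|}\right\}\right],
\]
where $q_i$ is the largest size of a closed neighborhood containing $i$
(Theorem~\ref{thm:nonuniform}). For independent summands this is the
inequality of Bikelis~\cite{Bikelis}. The non-uniform bound for dependency
graphs in~\cite{ChenShao} again has a higher power of $D$. Each of our two
theorems implies~\eqref{eq:janisch} with another absolute constant, which we
do not compute. Proposition~\ref{prop:example} shows that they cannot be
merged in the obvious way.

\paragraph{Idea of the proof.}
The induction in~\cite{J} conditions on two summands. With mixed moments,
the error terms depend on whole neighborhoods, and we use neither
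conditioning nor induction. Instead the test function in Stein's
method~\cite{Stein} depends on the sample. Its variance parameter is a
damped version of $\sum_i\sum_{j\in A_i}X_iX_j$, and its smoothing width is
a multiple of the realized third-order sum. Both change little when a
neighborhood is deleted (Lemma~\ref{lem:delete}), so Stein's identity
survives.

What remains is a weighted count of vertices whose neighborhood can carry
$W$ across a given point. We bound it by a mixture $\theta$ of Cauchy
kernels. When the primitive of $\theta$ is used as a test function, the main
term is at least $\theta/2$ and the oscillation error is at most $\theta/4$
(Lemma~\ref{lem:kernel}). The estimate therefore closes on itself.

Estimating an interval probability through the primitive of a bump is the
concentration approach of Chen and Shao~\cite{ChenShao}. Comparing a random
width with its value after a deletion goes back to their randomized
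concentration inequality~\cite{ChenShao07}. The expansion over pairs comes
from~\cite{BKR}. We follow~\cite[Section~4]{J} in smoothing by a uniform
shift and treating the second derivative of the Stein solution as a measure.

\section{Main results}\label{sec:results}
Let $G$ be a simple graph on a finite set $V$, with closed neighborhoods
$A_i$, and put $\pairs=\{(i,j):j\in A_i\}$. For each $(i,j)\in\pairs$ fix a
set $A_{ij}$ with $A_i\subseteq A_{ij}\subseteq V$. Let $X=(X_i)_{i\in V}$
be centered and square-integrable. Our hypothesis is
\begin{equation}\label{eq:LD}\tag{LD}
\begin{gathered}
 X_i\text{ is independent of }(X_k)_{k\notin A_i}\text{ for every }i\in V,\\
 (X_i,X_j)\text{ is independent of }(X_k)_{k\notin A_{ij}}
 \text{ for every }(i,j)\in\pairs.
\end{gathered}
\end{equation}
It holds with $A_{ij}=A_i\cup A_j$ if $G$ is a dependency graph, that is, if
disjoint vertex sets joined by no edge index independent families. Write
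\[
 W=\sum_iX_i,\qquad c_{ij}=\E[X_iX_j],\qquad
 m_{ij}=|X_iX_j|+|c_{ij}|,\qquad R_{ij}=\sum_{k\in A_{ij}}|X_k|.
\]
We denote the standard normal density and distribution function by $\varphi$
and $\Phi$, and set $\bPhi=1-\Phi$ and
$\dK(W,Z)=\sup_z|\PP(W\le z)-\Phi(z)|$. The letter $C$ stands for absolute
constants that may change from line to line.

\begin{theorem}[Mixed-moment bound]\label{thm:main}
If~\eqref{eq:LD} holds and $\Var W=1$, then
\[
 \dK(W,Z)\le C\gamma,\qquad
 \gamma=\sum_{(i,j)\in\pairs}\E\big[m_{ij}\min(1,R_{ij})\big].
\]
\end{theorem}

\begin{corollary}[Third-moment form]\label{cor:bkr}
Under the same hypotheses, $\dK(W,Z)\le C\gamma_3$, where
\[
 \gamma_3=\sum_{(i,j)\in\pairs}\sum_{k\in A_{ij}}
 \big(\E|X_iX_jX_k|+\E|X_iX_j|\,\E|X_k|\big).
\]
\end{corollary}
\begin{proof}
Use $\min(1,R_{ij})\le R_{ij}$ and $|c_{ij}|\le\E|X_iX_j|$.
\end{proof}

The quantity $\gamma_3$ is the bound of~\cite{BKR} in the form recorded
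in~\cite[Section~2.3]{Fang}. For subgraph counts, the moment calculation
in~\cite{BKR} now gives the Kolmogorov rates of~\cite{Rollin,PS} directly.

\begin{theorem}[Non-uniform bound]\label{thm:nonuniform}
Suppose that~\eqref{eq:LD} holds with $A_{ij}=A_i\cup A_j$ and that
$\Var W=1$. Fix numbers $q_i\ge\max_{j\in A_i}|A_j|$, and put
\[
 \ell(t)=t^2\min(1,t),\qquad
 \beta(s)=\sum_i\frac1{q_i}\,\E\,\ell\Big(\frac{q_i|X_i|}{s}\Big)\quad(s\ge1).
\]
Then $|\PP(W\le z)-\Phi(z)|\le C\beta(1+|z|)$ for every $z\in\R$. In
particular, for $2<\delta\le3$,
\[
 |\PP(W\le z)-\Phi(z)|\le\frac{C}{(1+|z|)^\delta}
 \sum_iq_i^{\delta-1}\E|X_i|^\delta .
\]
\end{theorem}

The second statement follows from the first because $\ell(t)\le t^\delta$.
For disjoint cliques of size $q_i$ with identical summands in each clique,
the first is exactly Bikelis's bound for the clique sums. One might expect a
bound $C\gamma_3(1+|z|)^{-3}$ as well. This is false, and so is every
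exponent greater than two.

\begin{proposition}\label{prop:example}
For every $z\ge4$ there are bounded centered variables with a dependency
graph such that $\Var W=1$ and, with $A_{ij}=A_i\cup A_j$,
\[
 |\PP(W\le z)-\Phi(z)|\ge\frac{\gamma_3}{27z^2}>0.
\]
\end{proposition}

Condition~\eqref{eq:LD} is (LD1)--(LD2) of~\cite{Fang,CSZ} with symmetric
neighborhoods. Asymmetric ones can be symmetrized, but this may increase
$\gamma$, and we do not know whether that loss is necessary. We also do not
treat the abstract decompositions of~\cite{BKR}, whose bound allows
cancellation inside neighborhood sums.

\section{Inequalities for deleted vertices}\label{sec:det}
This section is deterministic. For $x\in\R^V$ and $B\subseteq V$, let $x^B$
be obtained by setting the coordinates in $B$ to zero. If $U$ is a function
of $x$, write $U^B=U(x^B)$. Put $a_i=|x_i|$, $a(B)=\sum_{i\in B}a_i$ and
\[
 R_i=a(A_i),\qquad \rho_i=\min(1,R_i),\qquad
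 \Gamma=\sum_ia_iR_i\rho_i,\qquad \Delta_B=\sum_{k\in B}a_k\rho_k .
\]
By symmetry of adjacency,
\begin{equation}\label{eq:sumDelta}
 \sum_ia_i\Delta_{A_i}=\Gamma .
\end{equation}
Thus a function that changes by $O(\Delta_B)$ when $B$ is deleted costs only
$O(\Gamma)$ in Stein's identity. We now construct such functions.

Let $\tau(t)=\min(1,(2-t)_+)$. We damp the vertices with heavy neighborhoods
by setting $y_i=x_i\tau(R_i)$, and define
\[
 b_i=|y_i|,\qquad r_i=\sum_{k\in A_i}b_k,\qquad p_i=b_ir_i^2,\qquad
 g=\sum_ip_i,\qquad \alpha=128g,\qquad v=\sum_{(i,j)\in\pairs}y_iy_j .
\]
If $b_i>0$, then $r_i\le R_i<2$. If $y_i\ne x_i$, then $\rho_i=1$. Hence
\begin{equation}\label{eq:basic}
 g\le2\Gamma,\qquad
 \Big|v-\sum_{(i,j)\in\pairs}x_ix_j\Big|\le2\sum_i|x_i-y_i|R_i\le2\Gamma .
\end{equation}
The total weight of the damped vertices is controlled by
\[
 \kappa=\min_{t\ge0}\Big[t+\sum_ia_i\min\big(1,(R_i-t)_+\big)\Big].
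\]

\begin{lemma}\label{lem:kappa}
We have $\kappa\le\frac18+8\Gamma$ and $0\le\kappa-\kappa^B\le2\Delta_B$ for
every $B$. If $\kappa\le\frac12$, then $a(\{i:R_i>1\})\le1$.
\end{lemma}
\begin{proof}
The choice $t=1/8$ gives the first bound. If $\kappa\le1/2$, a minimizer has
$t\le1/2$, so each $i$ with $R_i>1$ contributes at least $a_i/2$. This gives
the last assertion. Monotonicity gives $\kappa^B\le\kappa$.

Split $B$ into $B_1=\{k\in B:R_k>1\}$ and $B_0=B\setminus B_1$. Let $t_0$ be
a minimizer for $x^B$, and use $t=t_0+a(B_1)$ for $x$. The terms with
$i\in B$ sum to at most $\Delta_B$. For $i\notin B$ we have
$R_i-t\le R_i^B-t_0+a(A_i\cap B_0)$. Therefore
\[
 \kappa-\kappa^B\le\Delta_B+a(B_1)+\sum_ia_i\,a(A_i\cap B_0)
 =\Delta_B+a(B_1)+\sum_{k\in B_0}a_kR_k=2\Delta_B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:delete}
If $\kappa\le\frac12$ and $a(B)\le1$, then
\[
 |v-v^B|+|\alpha-\alpha^B|+\sum_ia_i|r_i-r_i^B|+\sum_i|p_i-p_i^B|\le C\Delta_B.
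\]
\end{lemma}
\begin{proof}
For $i\in B$ we have $|y_i-y_i^B|\le a_i$. For $i\notin B$ we have
$|y_i-y_i^B|\le a_i\,a(A_i\cap B)\ind\{R_i>1\}$. By Lemma~\ref{lem:kappa},
\[
 \sum_i\rho_i|y_i-y_i^B|\le\Delta_B+\sum_{k\in B}a_k\,a(\{i\in A_k:R_i>1\})
 \le2\Delta_B.
\]
Since $a(B)\le1$, both $y_i$ and $y_i^B$ vanish unless $R_i\le3$, in which
case $R_i\le3\rho_i$. So $\Sigma=\sum_iR_i|y_i-y_i^B|$ is at most
$6\Delta_B$. Symmetry of adjacency gives $|v-v^B|\le2\Sigma$ and
$\sum_ia_i|r_i-r_i^B|\le\Sigma$. Finally,
$|p_i-p_i^B|\le3R_i|y_i-y_i^B|+6a_i|r_i-r_i^B|$. Summing over $i$ bounds the
other two terms.
\end{proof}

Put $\psi(t)=\tau(4t)$ and
\[
 \chi=\psi(\kappa)\,\psi(\alpha)\,\psi(|v-1|),\qquad \Omega=\{x:\chi>0\}.
\]
On $\Omega$ we have $\kappa<1/2$, $\alpha<1/2$ and $1/2<v<3/2$. In
particular $y\ne0$, so $\alpha>0$. Suppose that $U=\psi(\kappa)h(\alpha,v)$,
where $h$ is bounded and Lipschitz with absolute constants. Write
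$U-U^B=\psi(\kappa)(h-h^B)+(\psi(\kappa)-\psi(\kappa^B))h^B$. The two lemmas
then give, for all $x$,
\begin{equation}\label{eq:slow}
 |U-U^B|\le C\Delta_B\qquad\text{whenever }a(B)\le1.
\end{equation}
This applies to $U=\chi$.

For $x\in\Omega$ define
\[
 K_t(s)=\frac{t}{t^2+s^2},\qquad
 \theta_x(s)=\sum_ip_iK_{r_i+\alpha}(s),\qquad
 \Theta_x(s)=\sum_ip_i\arctan\frac{s}{r_i+\alpha}.
\]
Then $\Theta_x'=\theta_x$, $0\le\theta_x\le g/\alpha=1/128$ and
$|\Theta_x|\le2g$. For a function $f$ write
$\osc_rf(s)=\sup_{|t|\le r}|f(s+t)-f(s)|$.

\begin{lemma}\label{lem:kernel}
For $x\in\Omega$ and $s\in\R$,
\begin{equation}\label{eq:contract}
 \sum_ib_ir_i\osc_{r_i}\theta_x(s)\le\tfrac14\,\theta_x(s).
\end{equation}
If also $x^B\in\Omega$ and $a(B)\le1$, then
$|\Theta_x(s)-\Theta_{x^B}(s)|\le C\Delta_B$.
\end{lemma}
\begin{proof}
We claim that for $t\ge\alpha$ and $r\ge0$,
\begin{equation}\label{eq:twokernels}
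 \osc_rK_t(s)\le\frac{16r}{\alpha}\big(K_t(s)+K_{r+\alpha}(s)\big).
\end{equation}
Put $d=(t^2+s^2)^{1/2}$.

\emph{If $r\le d/2$,} then $|K_t'|\le2t/(d/2)^3$ on $[s-r,s+r]$. The
oscillation is at most $16rK_t(s)/d$, and $d\ge\alpha$.

\emph{If $r>d/2$,} then $|s|\le2r$ and $\alpha\le2r$. Hence
$K_{r+\alpha}(s)\ge1/(5(r+\alpha))\ge1/(15r)$, while the oscillation is at
most $1/t\le1/\alpha$. This proves~\eqref{eq:twokernels}.

The left side of~\eqref{eq:contract} is therefore at most
\[
 \frac{16}{\alpha}\sum_{i,k}p_ip_k\big(K_{r_k+\alpha}(s)+K_{r_i+\alpha}(s)\big)
 =\frac{32g}{\alpha}\,\theta_x(s)=\tfrac14\,\theta_x(s).
\]

For the last assertion put $t_i=r_i+\alpha$. Since
$|\partial_t\arctan(s/t)|\le1/t$, the $i$th terms of $\Theta_x$ and
$\Theta_{x^B}$ differ by at most
\[
 2|p_i-p_i^B|+\frac{\min(p_i,p_i^B)}{\min(t_i,t_i^B)}|t_i-t_i^B|
 \le2|p_i-p_i^B|+\Big(\frac{p_i}{t_i}+\frac{p_i^B}{t_i^B}\Big)
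 \big(|r_i-r_i^B|+|\alpha-\alpha^B|\big).
\]
We have $p_i/t_i\le2a_i$ and $\sum_ip_i/t_i\le1/128$, and the same bounds
hold at $x^B$. Now apply Lemma~\ref{lem:delete}.
\end{proof}

\section{Stein's identity with a random test function}\label{sec:stein}
Assume~\eqref{eq:LD} and $\Var W=1$, so that $\sum_{\pairs}c_{ij}=1$. We
regard $W$, $m_{ij}$ and $R_{ij}$ as functions of $x\in\R^V$, and evaluate
all functions at $x=X$ inside expectations. To treat both theorems at once,
we carry two weights through the argument. For Theorem~\ref{thm:main} alone,
it is enough that the first is bounded and the second can be taken equal to
one.

Fix $z\ge0$. The first weight is
\[
 \omega(w)=e^{-z}+\frac1{1+e^{z-w}} .
\]
It is increasing and satisfies $\omega\le2$ and $|\omega'|,|\omega''|\le\omega$.
Hence $\omega(w+t)\le e^{|t|}\omega(w)$. Put
$\Err=\sum_{\pairs}m_{ij}\min(1,R_{ij})\,\omega(W+R_{ij})$. Since
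$A_{ij}\supseteq A_i$,
\begin{equation}\label{eq:Elower}
 \Err\ge\sum_ia_iR_i\rho_i\,\omega(W+R_i)\ge\Gamma\omega(W)\ge\tfrac12g\,\omega(W).
\end{equation}
The second weight is a Borel function $\zeta:\R^V\to[0,1]$. Write
$\Ez U=\E[\zeta U]$ and
\begin{equation}\label{eq:eps}
 \varepsilon=\Ez\Err+\sum_i\E\big[a_i|\zeta-\zeta^{A_i}|\,\omega(W^{A_i})\big]
 +\sum_{\pairs}\E\big[m_{ij}|\zeta-\zeta^{A_{ij}}|\,\omega(W^{A_{ij}})\big].
\end{equation}
If $F$ is Borel and $|F|\le\omega(W)$ on $\R^V$, then
\begin{equation}\label{eq:null}
 \Big|\sum_i\Ez[X_iF^{A_i}]\Big|\le\varepsilon,\qquad
 \Big|\sum_{\pairs}\Ez[(X_iX_j-c_{ij})F^{A_{ij}}]\Big|\le\varepsilon .
\end{equation}
Indeed, by~\eqref{eq:LD} each expectation vanishes when $\zeta$ is replaced
by $\zeta^{A_i}$ or $\zeta^{A_{ij}}$, respectively. This section makes no
further use of independence. Its goal is the following estimate.

\begin{proposition}\label{prop:weighted}
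We have $\big|\Ez[\ind\{W>z\}-\bPhi(z)]\big|\le C\varepsilon$.
\end{proposition}

We first show that the cutoff $\chi$ and the random variance $v$ are
harmless.

\begin{lemma}\label{lem:variance}
We have $\Ez[(1-\chi)\omega(W)]\le C\varepsilon$ and
$\big|\Ez[\chi\,(\bPhi(z/\sqrt v)-\bPhi(z))]\big|\le C\varepsilon$.
\end{lemma}
\begin{proof}
Take $U$ as in~\eqref{eq:slow}, and let $F$ be either $U\omega(W)$ or
$Ue^{-z}$. Then $|F|\le C\omega(W)$ and
\[
 |F-F^{A_{ij}}|\le C\min(1,R_{ij})\,\omega(W+R_{ij}).
\]
For $R_{ij}>1$ this follows from the bound on $F$. Otherwise it follows
from~\eqref{eq:slow} and $\Delta_{A_{ij}}\le R_{ij}$.
By~\eqref{eq:basic} and~\eqref{eq:Elower},
$(v-1)F=\sum_{\pairs}(x_ix_j-c_{ij})F^{A_{ij}}+O(\Err)$. So~\eqref{eq:null}
gives
\begin{equation}\label{eq:vF}
 |\Ez[(v-1)F]|\le C\varepsilon .
\end{equation}
Let $h(v)=\max(-1,\min(1,v-1))$. By Lemma~\ref{lem:kappa}
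and~\eqref{eq:basic},
\[
 1-\chi\le\ind\{\kappa>\tfrac14\}+\ind\{\alpha>\tfrac14\}
 +\psi(\kappa)\ind\{|v-1|>\tfrac14\}
 \le C\Gamma+16(v-1)\psi(\kappa)h(v).
\]
Multiplying by $\omega(W)$ and using~\eqref{eq:vF} proves the first bound.

On $[1/2,3/2]$, the first two derivatives of $v\mapsto\bPhi(z/\sqrt v)$ are
bounded by $Ce^{-z}$. Thus $\bPhi(z/\sqrt v)-\bPhi(z)=(v-1)k(v)e^{-z}$ with
$|k|+|k'|\le C$ there. Apply~\eqref{eq:vF} to $F=\chi\,k(v)e^{-z}$.
\end{proof}

Call a family $(f_x)_{x\in\Omega}$ of $C^1$ functions on $\R$
\emph{admissible} if it is jointly Borel and, with absolute constants,
\[
 |f_x|+|f_x'|\le C\omega,\qquad
 |f_x-f_{x^B}|\le C\Delta_B\,\omega\quad\text{if }x,x^B\in\Omega\text{ and }a(B)\le1.
\]
We set $f_x=0$ for $x\notin\Omega$.

\begin{lemma}\label{lem:stein}
For every admissible family,
\[
 \big|\Ez\big[\chi\,(vf_X'(W)-Wf_X(W))\big]\big|
 \le\Ez\Big[\chi\sum_ib_ir_i\osc_{r_i}f_X'(W)\Big]+C\varepsilon .
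\]
\end{lemma}
\begin{proof}
Put $F=\chi f_x(W)$, $Y_i=\sum_{k\in A_i}x_k$ and
$\widetilde Y_i=\sum_{k\in A_i}y_k$. By~\eqref{eq:null}, $\Ez[WF]$ differs
from $\sum_i\Ez[X_i(F-F^{A_i})]$ by at most $C\varepsilon$. With $B=A_i$,
\begin{equation}\label{eq:split}
 x_i(F-F^B)=\chi\,x_i\big(f_x(W)-f_x(W-Y_i)\big)
 +x_i\big(\chi f_x-\chi^Bf_{x^B}\big)(W-Y_i).
\end{equation}
We call a term \emph{negligible} if it is at most $Ca_i\Delta_{A_i}\omega(W)$
in absolute value when $R_i\le1$, and at most $Ca_iR_i\,\omega(W+R_i)$ when
$R_i>1$. By~\eqref{eq:sumDelta} and~\eqref{eq:Elower}, negligible terms sum
over $i$ to $O(\Err)$.

\emph{Changing the test function.}
The last term in~\eqref{eq:split} is negligible. For $R_i>1$, use
$|f_x|\le C\omega$. For $R_i\le1$ we have $|\chi-\chi^B|\le C\Delta_B$
by~\eqref{eq:slow}. This suffices if $x$ or $x^B$ lies outside $\Omega$. If
both lie in $\Omega$, combine it with admissibility.

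\emph{Damping.}
Replacing $x_i$ and $Y_i$ by $y_i$ and $\widetilde Y_i$ in the first term on
the right of~\eqref{eq:split}, with $f_x$ and $W$ unchanged, costs at most
\[
 C\omega(W+R_i)\Big(|x_i-y_i|R_i+a_i\sum_{k\in A_i}|x_k-y_k|\Big).
\]
This is negligible, because $|x_k-y_k|\le a_k\rho_k$, and $x_i=y_i$ when
$R_i\le1$.

\emph{Linearizing.}
The difference between $y_i(f_x(W)-f_x(W-\widetilde Y_i))$ and
$y_i\widetilde Y_if_x'(W)$ is at most $b_ir_i\osc_{r_i}f_x'(W)$ in absolute
value. Since $\sum_iy_i\widetilde Y_i=v$, the lemma follows.
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
For every $u\in\R$, we have $\Ez[\chi\,\omega(W)\,\theta_X(W-u)]\le C\varepsilon$.
\end{lemma}
\begin{proof}
Let $\eta(w)=w/\sqrt{1+w^2}$, and take
\[
 f_x=\omega J,\qquad J(w)=\Theta_x(w-u)-2g\,\eta(w).
\]
On $\Omega$ we have $|J|\le4g\le1$ and $|J'|\le1$. The family is admissible
by Lemmas~\ref{lem:delete} and~\ref{lem:kernel}. Its derivative is
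\[
 f_x'(w)=\omega(w)\theta_x(w-u)+e(w),\qquad e=\omega'J-2g\,\omega\eta',
\]
where $|e|\le6g\omega$ and $|e'|\le C\omega$. Since $w\eta(w)\ge|w|-1$, we
also have $-wJ(w)\ge-2g$. Thus
\[
 vf_x'(W)-Wf_x(W)\ge\tfrac12\,\omega(W)\theta_x(W-u)-Cg\,\omega(W).
\]
For $r\le2$ we have
$\osc_rf_x'(W)\le\omega(W)\big(\osc_r\theta_x(W-u)+Cr\big)$. Only indices
with $r_i\le2$ have $b_i>0$, so~\eqref{eq:contract} gives
\[
 \sum_ib_ir_i\osc_{r_i}f_x'(W)\le\tfrac14\,\omega(W)\theta_x(W-u)+Cg\,\omega(W).
\]
Insert both estimates in Lemma~\ref{lem:stein} and use~\eqref{eq:Elower}.
The expectation in the statement is finite, so we may subtract the term with
coefficient $1/4$.
\end{proof}

\begin{lemma}[Stein solution]\label{lem:solution}
For $1/2\le v\le3/2$, the equation
\begin{equation}\label{eq:stein-eq}
 vh_v'(w)-wh_v(w)=\ind\{w>z\}-\bPhi(z/\sqrt v),\qquad w\ne z,
\end{equation}
has a continuous solution with $|h_v|+|h_v'|+|\partial_vh_v|\le C\omega$.
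The distributional derivative $\mu_v$ of $h_v'$ satisfies
$|\mu_v|(du)\le C\omega(u)\,(du+\nu(du))$, where $\nu$ is a measure that does
not depend on $v$ and has total mass at most $C$.
\end{lemma}
\begin{proof}
Put $\bar w=w/\sqrt v$, $\bar z=z/\sqrt v$ and
$M(t)=\bPhi(t)/\varphi(t)=\int_0^\infty e^{-ts-s^2/2}\,ds$. The integral
shows that $|M^{(k)}(t)|\le C(1+t)^{-k-1}$ for $t\ge0$ and $k\le2$. Rescaling
the usual solution gives
\[
 -\sqrt v\,h_v(w)=
 \begin{cases}
 \bPhi(\bar z)M(-\bar w),& w\le0,\\
 M(\bar z)\Phi(\bar w)e^{-(z^2-w^2)/(2v)},& 0\le w\le z,\\
 \Phi(\bar z)M(\bar w),& w\ge z.
 \end{cases}
\]
The functions $h_v,h_v',h_v''$ and $\partial_vh_v$ are bounded by $Ce^{-z}$
in the first range and by $C$ in the third. Both bounds are at most
$C\omega(w)$. In the middle range put $d=z^2-w^2$. Differentiation gives
\[
 |h_v|+|h_v'|+|\partial_vh_v|\le C(1+d)e^{-d/3},\qquad
 |h_v''|\le C(1+z)e^{-d/3}.
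\]
Since $d\ge z(z-w)\ge(z-w)^2$ and $\omega(w)\ge e^{w-z}/2$ there,
\[
 (1+d)e^{-d/3}\le Ce^{-d/4}\le C\omega(w)e^{-z(z-w)/8}.
\]
The only jump of $h_v'$ is at $z$. It has size $1/v$, and
$\omega(z)\ge1/2$. So we may take
$\nu=\delta_z+(1+z)e^{-z(z-u)/8}\ind\{0\le u\le z\}\,du$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
\emph{Smoothing.}
For $x\in\Omega$ and either choice of sign, let
\[
 f_x(w)=\int_0^1h_v(w\pm\alpha s)\,ds .
\]
Here $v$ and $\alpha$ are those of $x$. The family is admissible by
Lemmas~\ref{lem:delete} and~\ref{lem:solution}.
Averaging~\eqref{eq:stein-eq} gives, for every $w$,
\begin{equation}\label{eq:smoothed}
 vf_x'(w)-wf_x(w)=\int_0^1\ind\{w\pm\alpha s>z\}\,ds-\bPhi(z/\sqrt v)
 +O(\alpha\,\omega(w)).
\end{equation}
The integral is at least $\ind\{w>z\}$ for the plus sign and at most
$\ind\{w>z\}$ for the minus sign.

\emph{Bounding the oscillation.}
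Let $|t|\le r\le2$. We can write $f_x'(w+t)-f_x'(w)=\int k\,d\mu_v$, where
$|k(u)|$ is the measure of the set of $s\in[0,1]$ for which $u$ lies between
$w\pm\alpha s$ and $w+t\pm\alpha s$. Hence $\int|k(u)|\,du\le r$ and
\[
 |k(u)|\le\min(1,r/\alpha)\,\ind\{|w-u|\le r+\alpha\}\le4rK_{r+\alpha}(w-u).
\]
On the support of $k$ we have $\omega(u)\le C\omega(w)$.
Lemma~\ref{lem:solution} now gives
\[
 \sum_ib_ir_i\osc_{r_i}f_x'(W)\le C\omega(W)\Big(g+\int\theta_x(W-u)\,\nu(du)\Big).
\]

\emph{Conclusion.}
The measure $\nu$ is deterministic, so Lemmas~\ref{lem:stein}
and~\ref{lem:conc} yield
$|\Ez[\chi(vf_X'(W)-Wf_X(W))]|\le C\varepsilon$. Using~\eqref{eq:smoothed}
with both signs, and~\eqref{eq:Elower} for its last term, we obtain
\[
 \big|\Ez\big[\chi\,(\ind\{W>z\}-\bPhi(z/\sqrt v))\big]\big|\le C\varepsilon .
\]
Lemma~\ref{lem:variance} allows us to replace $\bPhi(z/\sqrt v)$ by
$\bPhi(z)$. It also allows us to remove $\chi$, because
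$|\ind\{W>z\}-\bPhi(z)|\le2\omega(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\zeta=1$. Then $\varepsilon=\E\Err\le2\gamma$, and
Proposition~\ref{prop:weighted} gives the bound at every $z\ge0$. For $z<0$,
apply it to $-X$ at $t\ge0$ and let $t\uparrow|z|$.
\end{proof}

\section{Moment estimates and the non-uniform bound}\label{sec:nonuniform}
We now assume the hypotheses of Theorem~\ref{thm:nonuniform}. The function
$\beta$ is nonincreasing, and $\beta(s)\le t^3\beta(ts)$ for $t\ge1$. Put
\[
 \hat a_k=|X_k|+\|X_k\|_2,\qquad
 \Lambda_k=\hat a_k^2\min(1,q_k\hat a_k),\qquad
 \bar\Lambda_i=\frac1{|A_i|}\sum_{k\in A_i}\Lambda_k .
\]
Each $\Lambda_k$ is a function of $X_k$ alone.

\begin{lemma}\label{lem:mom}
For $(i,j)\in\pairs$,
\begin{align}
 m_{ij}\min(1,R_{ij})&\le2(\Lambda_i+\Lambda_j+\bar\Lambda_i+\bar\Lambda_j),\label{eq:dom1}\\
 a_ia_j\ind\{q_ja_j>1\}&\le\Lambda_i+q_j\Lambda_j/|A_j|.\label{eq:dom2}
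\end{align}
The expectations of the right sides sum over $\pairs$ to at most
$C\beta(1)$. Moreover,
\[
 \sum_{\pairs}\E[m_{ij}\min(s,R_{ij})]\le Cs^3\beta(s)\qquad(s\ge1).
\]
\end{lemma}
\begin{proof}
Let $n=|A_i|$, so that $n\le q_k$ for $k\in A_i$. Put
$t=\max(\hat a_i,\hat a_j)$. Then $m_{ij}\le t^2$, and comparing $R_i$ with
$nt$ gives $t^2\min(1,R_i)\le n^{-2}(\ell(nt)+\ell(R_i))$. The function
$\ell(u)$ lies between the convex function $u^3/(1+u)$ and its double, so
$\ell(R_i)\le\frac2n\sum_{k\in A_i}\ell(na_k)$. Thus
$m_{ij}\min(1,R_i)\le\Lambda_i+\Lambda_j+2\bar\Lambda_i$. Exchanging $i$ and
$j$ and adding proves~\eqref{eq:dom1}.

Suppose that $q_ja_j>1$, so that $a_j^2\le\Lambda_j$. If $q_ia_i>1$, then
$a_ia_j\le\Lambda_i+\Lambda_j$. Otherwise
$a_i\le1/|A_j|\le q_ja_j/|A_j|$. Both cases give~\eqref{eq:dom2}.

The right sides sum to at most $C\sum_kq_k\Lambda_k$. As
in~\cite[Lemma~7]{J}, a variable $T\ge0$ has at least half of its second
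moment on $\{T\ge\|T\|_2/\sqrt2\}$, whence
$\ell(\|T\|_2)\le2\sqrt2\,\E\ell(T)$. Together with
$\ell(s+t)\le8(\ell(s)+\ell(t))$, this gives
$\sum_kq_k\E\Lambda_k\le C\beta(1)$. We have not used $\Var W=1$, so the last
assertion follows by applying the result to $X/s$.
\end{proof}

For $S\subseteq V$ write $W_S=\sum_{k\in S}X_k$ and $\sigma_S^2=\Var W_S$.

\begin{lemma}\label{lem:tail}
For $s\ge1$, we have $\PP(|W_S|\ge s)\le2\sigma_S^3s^{-3}+C\beta(s)$.
\end{lemma}
\begin{proof}
Let $f(0)=0$ and $f'(w)=\min(|w|,s)$. Then
$wf(w)\ge\frac12s^3\ind\{|w|\ge s\}$. By~\eqref{eq:LD},
\[
 \E[W_Sf(W_S)]=\sum_{(i,j)\in\pairs\cap S^2}\int_0^1
 \E\big[X_iX_jf'(W_S-tW_{S\cap A_i})\big]\,dt .
\]
Replace the argument of $f'$ by $W_{S\setminus A_{ij}}$, factor out $c_{ij}$
by independence, and then replace the argument by $W_S$. Each replacement
changes $f'$ by at most $\min(s,R_{ij})$. Lemma~\ref{lem:mom} gives
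$\E[W_Sf(W_S)]\le\sigma_S^2\,\E f'(W_S)+Cs^3\beta(s)$, and
$\E f'(W_S)\le\sigma_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
By reflection, as before, we may assume $z\ge0$. For $z\le12$, use
Theorem~\ref{thm:main} and Lemma~\ref{lem:mom}. For $z>12$ it suffices to
prove the bound $C\beta(z)$. If $\beta(1)\ge1$, then $z^{-3}\le\beta(z)$ and
Lemma~\ref{lem:tail} with $S=V$ gives the result. So assume $\beta(1)<1$.

\emph{Choosing the weight.}
Put
\[
 \lambda=z/12,\qquad T=\sum_k(a_k-\lambda/q_k)_+,\qquad \zeta=(1-T/\lambda)_+ .
\]
Then $\E(1-\zeta)\le\E T/\lambda\le\beta(\lambda)\le C\beta(z)$. By
Proposition~\ref{prop:weighted}, it remains to show that
$\varepsilon\le C\beta(z)$. Since $\sum_{k\in A_i}1/q_k\le1$, the condition
$\zeta>0$ implies $R_i\le2\lambda$ for every $i$. Also, as $\lambda>1$,
\[
 0\le\zeta^B-\zeta\le\ind\{\zeta^B>0\}
 \min\Big(1,\sum_{k\in B}a_k\ind\{q_ka_k>1\}\Big).
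\]
With $\Xi_B=\ind\{\zeta^B>0\}\,\omega(W^B+4\lambda)$,
definition~\eqref{eq:eps} therefore gives
\begin{equation}\label{eq:epsbound}
 \varepsilon\le\sum_{\pairs}\E\Big[m_{ij}\min(1,R_{ij})\,(\Xi_\varnothing+\Xi_{A_{ij}})
 +a_ia_j\ind\{q_ja_j>1\}\,\Xi_{A_i}\Big].
\end{equation}

\emph{Separating one vertex.}
Let $B$ be a union of at most two closed neighborhoods. Fix $k\in V$ and put
$S=V\setminus(B\cup A_k)$. If $\zeta^B>0$, then $W^B\le W_S+2\lambda$. Since
$W_S$ is independent of $X_k$,
\[
 \E[\Lambda_k\Xi_B]\le\E\Lambda_k\;\E\,\omega(W_S+z/2)
 \le\E\Lambda_k\,\big(2e^{-z/4}+2\,\PP(W_S\ge z/4)\big).
\]
For every $i$, Cauchy--Schwarz and $t^2\le1+\ell(t)$ give
\[
 \Big(\sum_{j\in A_i}\|X_j\|_2\Big)^2\le\sum_{j\in A_i}q_j\E X_j^2
 \le\sum_{j\in A_i}\frac1{q_j}+\beta(1)\le2 .
\]
Hence $\sigma_S\le1+3\sqrt2$, and Lemma~\ref{lem:tail} yields
$\E[\Lambda_k\Xi_B]\le C(z^{-3}+\beta(z))\,\E\Lambda_k$.

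\emph{Summing.}
Insert~\eqref{eq:dom1} and~\eqref{eq:dom2} in~\eqref{eq:epsbound} and apply
the last estimate to each term. We obtain
$\varepsilon\le C\beta(1)(z^{-3}+\beta(z))$. This is at most $C\beta(z)$,
because $\beta(1)\le\min(1,z^3\beta(z))$.
\end{proof}

\section{A counterexample to cubic decay}\label{sec:example}
\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix $z\ge4$ and $0<h<1$. Let $\xi_1,\dots,\xi_n$ be independent uniform
signs, and put $b=\lfloor z\sqrt n\rfloor$. The vertices are the indices
$l\le n$ and the $b$-element subsets $B$ of $\{1,\dots,n\}$. Their variables
are
\[
 X_l=\frac{\xi_l}{\sqrt n},\qquad
 X_B=h\binom nb^{-1}\Big(\prod_{l\in B}(1+\xi_l)-1\Big).
\]
Join each subset to its elements and to all other subsets. Disjoint vertex
sets joined by no edge involve disjoint sets of signs, so this is a
dependency graph.

\emph{The distribution of the sum.}
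The sum is $S_n+h(T_n-1)$, where $S_n=\sum_lX_l$ and
\[
 T_n=\binom nb^{-1}\sum_B\prod_{l\in B}(1+\xi_l)
 =\prod_{j=0}^{b-1}\Big(1+\frac{\sqrt n\,S_n-j}{n-j}\Big).
\]
For $n\ge2b$ we have $0\le T_n\le e^{2z|S_n|}$. Expanding the logarithm shows
that $T_n-e^{zS_n-z^2/2}\to0$ uniformly for bounded $S_n$. As $S_n$ is
uniformly sub-Gaussian, the sum converges in law and with all moments to
$Z+h(e^{zZ-z^2/2}-1)$. This is an increasing function of $Z$ with variance
$\sigma_h^2=1+2hz+h^2(e^{z^2}-1)$. It equals $z\sigma_h$ at
$Z=z-h(e^{z^2/2}-1-z^2)+O_z(h^2)$. So the standardized sum $W$ satisfies
\[
 \lim_{n\to\infty}\PP(W>z)-\bPhi(z)=h\,\varphi(z)\big(e^{z^2/2}-1-z^2\big)+O_z(h^2).
\]
For $z\ge4$ the coefficient of $h$ exceeds $1/3$.

\emph{The mixed moments.}
Since $\sigma_h>1$, standardizing decreases $\gamma_3$ for large $n$. For
the unstandardized variables, $R_{ij}\le R_i+R_j$ gives
\[
 \gamma_3\le2\sum_i\big(\E[a_iR_i^2]+\E[a_iR_i]\,\E R_i\big).
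\]
Put $H=h(T_n+1)$. Then $\sum_Ba_B\le H$, $R_B\le z+H$ and $\E H=2h$. The
subset vertices therefore contribute at most $8hz^2+O_z(h^2)$, uniformly for
large $n$. For an index $l$, we have $R_l\le n^{-1/2}+h(b/n)(2T'+1)$, where
$T'$ is the analogue of $T_n$ for $(b-1)$-element subsets of the other
indices. The same exponential bound gives $\|T'\|_2=O_z(1)$. Hence
$\E R_l^2=O_z(1/n)$, and the indices contribute $O_z(n^{-1/2})$ in total.

Taking $h$ small and then $n$ large gives $\PP(W>z)-\bPhi(z)\ge h/3$ and
$0<\gamma_3\le9hz^2$.
\end{proof}

\section*{Use of AI}
The proofs and the text of this paper were produced by an AI model. The
proofs have not been formalized.

\begin{thebibliography}{99}
\bibitem{BKR} A.~D. Barbour, M.~Karoński and A.~Ruciński, A central limit
theorem for decomposable random variables with applications to random
graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 125--145.
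\bibitem{Bikelis} A.~Bikelis, Estimates of the remainder term in the central
limit theorem, \emph{Litovsk. Mat. Sb.} 6 (1966), 323--346.
\bibitem{CSZ} Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang, Refined Berry--Esseen
bounds under local dependence, arXiv:2602.02217 (2026).
\bibitem{ChenShao} L.~H.~Y. Chen and Q.-M. Shao, Normal approximation under
local dependence, \emph{Ann. Probab.} 32 (2004), 1985--2028.
\bibitem{ChenShao07} L.~H.~Y. Chen and Q.-M. Shao, Normal approximation for
nonlinear statistics using a concentration inequality approach,
\emph{Bernoulli} 13 (2007), 581--599.
\bibitem{ER} P.~Eichelsbacher and B.~Rednoß, Kolmogorov bounds for
decomposable random variables and subgraph counting by the Stein--Tikhomirov
method, \emph{Bernoulli} 29 (2023); arXiv:2107.03775.
\bibitem{Fang} X.~Fang, Wasserstein-2 bounds in normal approximation under
local dependence, \emph{Electron. J. Probab.} 24 (2019); arXiv:1807.05741.
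\bibitem{J} M.~Janisch, A truncated-moment Berry--Esseen bound for
dependency graphs, arXiv:2611.36519 (2026).
\bibitem{JL} M.~Janisch and T.~Lehéricy, Berry--Esseen-type estimates for
random variables with a sparse dependency graph, \emph{J. Theoret. Probab.}
37 (2024); arXiv:2212.02590.
\bibitem{PS} N.~Privault and G.~Serafin, Normal approximation for sums of
weighted $U$-statistics -- application to Kolmogorov bounds in random
subgraph counting, \emph{Bernoulli} 26 (2020), 587--615.
\bibitem{Raic} M.~Raič, Normal approximation by Stein's method, in
\emph{Proceedings of the Seventh Young Statisticians Meeting} (2003), 71--97.
\bibitem{Rollin} A.~Röllin, Kolmogorov bounds for the normal approximation
of the number of triangles in the Erdős--Rényi random graph,
\emph{Probab. Engrg. Inform. Sci.} 36 (2022), 747--773.
\bibitem{Stein} C.~Stein, A bound for the error in the normal approximation
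to the distribution of a sum of dependent random variables, in \emph{Proc.
Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2 (1972), 583--602.
\end{thebibliography}

\end{document}
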